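\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gen}{\mathrm{general}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Osculating lines of hypersurfaces by Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Robles found differential equations for the motion of the variety of osculating lines at a point of a projective hypersurface. We derive them from two elementary facts about power series, without moving frames. We also give short proofs of the accompanying degree criterion and maximal variation theorem, with the corrections these two statements require.
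\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and context}

Let $X\subset\PP^{n+1}$ be an irreducible complex hypersurface and $x$ a smooth point. The lines on $X$ through $x$ determine a subvariety $\cC_x\subset\PP T_xX$. If $X$ is smooth of degree at most $n$ and $x$ is general, this is the variety of minimal rational tangents \cite{H}. Hwang asked how its projective equivalence class changes with $x$.

Landsberg and Robles \cite{LR} answered this in a more general setting. For $2\le d\le n$, let $\cC_{d,x}\subset\PP T_xX$ consist of the directions of the lines meeting $X$ at $x$ with multiplicity at least $d+1$. It equals $\cC_x$ when $\deg X\le d$. They describe its motion by the method of moving frames, in the tradition of \cite{GH,IL}. The purpose of this note is to obtain their description directly from the equation of $X$.

\subsection{The results}

Write $X$ locally as the graph of a function $f$, with Taylor terms $f_k$. Then $\cC_{d,x}$ is cut out by $f_2,\dots,f_d$, and sending $x$ to the class of $\cC_{d,x}$ gives a map $\phi_d$ from $X_\gen$ to a moduli space $\cM$. In \S\ref{sec:descent} we recall two explicit families $\Phi^\cM\subset\Xi^\cM$ of tangent subspaces of $\cM$. We prove the following.

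\begin{itemize}
\item (Theorem \ref{thm:main}.a) The image of $d\phi_d$ always belongs to $\Xi^\cM$.
\item (Theorem \ref{thm:main}.b) If $\deg X\le d$, it belongs to $\Phi^\cM$.
\item (Theorem \ref{thm:degree}) Conversely, suppose the condition defining $\Phi^\cM$, namely $f_{d+1}\in(f_2,\dots,f_d)$, holds at general points. If $X$ is smooth, or is swept out by lines avoiding its singular locus, then $\deg X\le d$.
\item (Theorem \ref{thm:move}) Let $d\ge4$ and $(n,d)\ne(4,4),(5,4)$. Then $d\phi_d$ has rank $n$ wherever $\cC_{d,x}$ lies in a certain dense open set of moduli, which does not depend on $X$.
\end{itemize}

Theorem \ref{thm:main} is the main theorem of \cite{LR} (Theorem 4.1 there), at full strength. The original proof constructs the Fubini forms on a frame bundle, using the Maurer--Cartan equation and a recursion formula, and then specializes to a coordinate framing. Ours consists of Lemmas \ref{lem:shift} and \ref{lem:unit} and the chain rule. The first lemma says that $f(z+y)$ has the same derivatives in $z$ as in $y$. This is what the frame calculation reduces to, and Hwang and Kim use the same identity for double covers in \cite[\S4]{HK}. The second says that $f_2+f_3+\cdots$ is a unit times the equation of the tangent hyperplane section. It supplies the ideal membership in part (b), which \cite{LR} states without proof.

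For the converse, \cite{LR} invokes Landsberg's theorem on excess families of osculating lines \cite[Theorem 2]{L2} and a result from \cite{LT}. Patel, Riedl, Smith and Tseng \cite{PRST} have since proved Landsberg's theorem without frames; see also \cite{BM}. We do not need that theorem, because the hypothesis makes the ideal $(f_2,\dots,f_d)$ stable under a derivation. Differentiating contact conditions along the line is an old idea, familiar from the Monge--Salmon--Cayley theorem. Related characterizations of low degree hypersurfaces are due to Jennings \cite{J} and Landsberg \cite[Proposition 3.23]{L1}. The proof ends with the standard dimension count for free lines \cite[II.3]{K}, which we include.

\begin{remark}
The last two theorems differ from Theorems 4.2 and 4.5 of \cite{LR}, which fail as literally stated. The first of those places its hypothesis in $\cM$, but its proof starts from $f_{d+1}\in(f_2,\dots,f_d)$. We assume the latter. The hypothesis in $\cM$ is insufficient for $n=d=3$ (\S\ref{sec:three}), and we do not determine all the cases in which it suffices. The second is stated for all $4\le d\le n$. It is false in exactly the two cases we exclude (\S\ref{sec:torus}). In those cases we prove it with the genericity imposed on $(f_2,\dots,f_d)$ rather than on $\cC_{d,x}$. No proof in \S\S\ref{sec:taylor}--\ref{sec:descent} depends on these examples.
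\end{remark}

\section{Local coordinates and Taylor forms}\label{sec:taylor}

\subsection{Notational conventions}

Let $T=\C^n$, and let $S=\bigoplus S_k=\C[y_1,\dots,y_n]$ be its coordinate ring. For $v\in T$, we write $\partial_v$ for the derivative in $y$ in the direction $v$. If $v\neq0$, then $\partial_v:S_{k+1}\to S_k$ is onto. An element $A\in\gl(T)$ acts on $S$ by the derivation $(A.p)(y)=dp_y(Ay)$. Put
\[
\cP=S_2\oplus\cdots\oplus S_d ,
\]
and let $I(P)\subset S$ be the ideal generated by the entries of $P=(P_2,\dots,P_d)\in\cP$.

\subsection{Taylor forms}

A \emph{chart} at a smooth point of $X$ is a system of affine coordinates $(z,w)\in T\times\C$ in which $X$ is locally a graph $w=f(z)$ over an open set $U\subset T$. We identify $z\in U$ with $x=(z,f(z))$, and $T_xX$ with $T$. The \emph{Taylor forms} $f_k=f_k(z)\in S_k$ are defined by
\[
f(z+y)=\sum_{k\ge0}f_k(z)(y).
\]

\begin{lemma}\label{lem:shift}
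For $v\in T$ we have $\frac{d}{ds}\big|_{s=0}f_k(z+sv)=\partial_vf_{k+1}(z)$.
\end{lemma}

\begin{proof}
The derivatives of $f(z+y)$ in $z$ and in $y$ are equal. Compare their terms of degree $k$ in $y$.
\end{proof}

Let $G(z,w)$ be the polynomial defining $X$. Its restriction to the tangent hyperplane at $x$ is
\[
g(y)=G\bigl(z+y,\ f_0+f_1(y)\bigr)=\sum_k g_k(y),\qquad g_k\in S_k ,
\]
a polynomial of degree at most $\deg X$.

\begin{lemma}\label{lem:unit}
For all $k\geq2$, the ideals $(f_2,\dots,f_k)$ and $(g_2,\dots,g_k)$ are equal.
\end{lemma}

\begin{proof}
Near $x$, the function $G$ is a unit times $f(z)-w$. Restricting to the tangent hyperplane gives $g=\epsilon\cdot(f_2+f_3+\cdots)$ with $\epsilon(0)\ne0$. Thus $g_k\equiv\epsilon(0)f_k$ modulo $(f_2,\dots,f_{k-1})$, and the lemma follows by induction.
\end{proof}

\begin{definition}
The scheme $\cC_{k,x}\subset\PP T_xX$ is the zero scheme of this ideal.
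\end{definition}

Its points are the directions $y$ for which $g(ty)=O(t^{k+1})$, as in the introduction. It does not depend on the chart: up to a linear substitution in $y$, a change of chart multiplies each term of $\sum g_k$ by a unit.

\subsection{Choice of chart}

The next lemma lets us dispense with the rank assumption made in \cite[Theorem 3.2]{LR}.

\begin{lemma}\label{lem:chart}
If $f_2$ is nondegenerate at $x$, there is a chart in which $v\mapsto\partial_vf_3$ is injective at all points near $x$.
\end{lemma}

\begin{proof}
Put $x$ at the origin, with $f_1(0)=0$, and let $0\ne\lambda\in S_1$. The change of chart $(z,w)\mapsto(z,w)/(1+s\lambda(z))$ replaces $f_3(0)$ by $f_3+s\lambda f_2$. If $\partial_v$ kills $\lambda f_2$, it kills both factors, so $v=0$. Hence any large $s$ will do.
\end{proof}

\section{Results in terms of Taylor forms}\label{sec:results}

\subsection{Gauss maps}

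For a map $\psi$ of manifolds, let $\gamma_\psi(x)$ be the image of $d\psi_x$. We call $\gamma_\psi$ the \emph{Gauss map} of $\psi$. Requiring its values to lie in a given family of tangent subspaces is a first-order system of differential equations for $\psi$. The usual Gauss map of $X$ is nondegenerate exactly when $f_2$ is nondegenerate at a general point.

\subsection{Results}

For $P\in\cP$ and $\alpha\in S_{d+1}$, let $E(P,\alpha)\subset\cP=T_P\cP$ be the image of
\[
\sigma_{P,\alpha}:T\to\cP,\qquad v\mapsto(\partial_vP_3,\dots,\partial_vP_d,\partial_v\alpha).
\]

\begin{definition}
Let $\Xi$ be the family of all the tangent subspaces $E(P,\alpha)\subset T_P\cP$. Let $\Phi$ be the subfamily obtained by requiring $\alpha\in I(P)$.
\end{definition}

\begin{theorem}\label{thm:local}
In any chart, define $\tilde\phi_d=(f_2,\dots,f_d):U\to\cP$.
\begin{enumerate}
\item[(a)] The differential of $\tilde\phi_d$ at $z$ is $\sigma_{P,\alpha}$, where $P=\tilde\phi_d(z)$ and $\alpha=f_{d+1}(z)$. Hence $\gamma_{\tilde\phi_d}(U)\subset\Xi$.
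\item[(b)] If $\deg X\le d$, then $\alpha\in I(P)$. Hence $\gamma_{\tilde\phi_d}(U)\subset\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma \ref{lem:shift}. If $\deg X\le d$, then $g_{d+1}=0$, so Lemma \ref{lem:unit} gives
\[
f_{d+1}\in(g_2,\dots,g_{d+1})=(g_2,\dots,g_d)=(f_2,\dots,f_d).\qedhere
\]
\end{proof}

\begin{remark}
In the coordinate framing of \cite[\S2.4]{LR}, the $k$-th Fubini form is $(-1)^kk!\,f_k$, and contraction with $v$ is $\frac1k\partial_v$ on $S_k$. The rescaling $P_k\mapsto(-1)^kk!\,P_k$ changes no ideal and carries our $\tilde\phi_d$ and $E(P,\alpha)$ to the map and planes considered there. So Theorem \ref{thm:local} contains \cite[Theorem 3.2]{LR}.
\end{remark}

\subsection{Example}\label{sec:sharp}

Both parts of the theorem are pointwise sharp. Any pair $(P,\alpha)$ occurs at the origin of the graph of $P_2+\dots+P_d+\alpha$. Suppose $\alpha=\sum a_kP_k$ with $a_k\in S_{d+1-k}$. Put $a=\sum a_k$, and let $q$ be the part of $(1-a)(\sum P_k+\alpha)$ of degree at most $d$. The part of degree $d+1$ is zero. So $(P,\alpha)$ also occurs on the hypersurface $(1-a)w=q$, whose degree is at most $d$.

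\section{Descent to the moduli space}\label{sec:descent}

We use the moduli spaces of \cite[\S4]{LR}. Let $\cS\subset\cP$ be a stratum of tuples whose zero schemes have a fixed Hilbert polynomial and stabilizer type. Let $\pi:\cS\to\cM$ send a tuple to the projective equivalence class of its zero scheme. As in \cite{LR}, we work where these spaces are manifolds, and assume that $\tilde\phi_d$ sends general points of $X$ into $\cS$. Since $\cC_{d,x}$ does not depend on the chart, the maps $\pi\circ\tilde\phi_d$ glue to
\[
\phi_d:X_\gen\to\cM .
\]
Let $\Xi^\cM$ consist of the subspaces $d\pi_P(E)$, where $P\in\cS$ and $E\subset T_P\cS$ belongs to $\Xi$. Define $\Phi^\cM$ from $\Phi$ in the same way.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^{n+1}$ and $\phi_d:X_\gen\to\cM$ be as above.
\begin{enumerate}
\item[(a)] We have $\gamma_{\phi_d}(X_\gen)\subset\Xi^\cM$.
\item[(b)] If $\deg X\le d$, then $\gamma_{\phi_d}(X_\gen)\subset\Phi^\cM$.
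\end{enumerate}
If $X$ has nondegenerate Gauss map, only the $n$-dimensional members $E$ of $\Xi$ and $\Phi$ are needed.
\end{theorem}

\begin{proof}
By the chain rule, $\gamma_{\phi_d}(x)=d\pi\bigl(\gamma_{\tilde\phi_d}(x)\bigr)$. Now apply Theorem \ref{thm:local}. For the last assertion, use the chart of Lemma \ref{lem:chart}.
\end{proof}

This completes the proof of the main theorem. We turn to the converse of part (b).

\begin{theorem}\label{thm:degree}
Let $2\le d\le n$. Assume that $X$ is smooth, or that the lines contained in its smooth locus sweep out a dense subset. If $f_{d+1}\in(f_2,\dots,f_d)$ at every point of some chart, then $\deg X\le d$. In particular, if $\deg X\ge d$, then $\deg X=d$.
\end{theorem}

\begin{proof}
Shrink $U$ so that the linear system $f_{d+1}=\sum a_kf_k$, in the unknowns $a_k\in S_{d+1-k}$, has constant rank. It then has a solution holomorphic in $z$, so $f_{d+1}$ lies in the ideal $J=(f_2,\dots,f_d)$ of $\cO(U)[y]$. By Lemma \ref{lem:shift} and Euler's identity, the derivation $D=\sum y_i\,\partial/\partial z_i$ satisfies
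\[
Df_k=(k+1)f_{k+1}.
\]
Hence $DJ\subset J$, and $J$ contains $f_k$ for every $k\ge2$. Thus $\cC_x=\cC_{d,x}$ for $x\in U$. This set is cut out by $d-1$ equations in $\PP^{n-1}$. It is therefore nonempty, and all its components have dimension at least $n-d$.

Under either assumption, we now have a family of lines in the smooth locus that dominates $X$. By generic smoothness, it has a member $L$ through some $x\in U$ such that the sections of $N=N_{L/X}$ span $N_x$. So $N=\bigoplus\cO(b_i)$ with all $b_i\ge0$. Put $e=\deg X$. The sequence
\[
0\to N\to\cO(1)^{n}\to\cO(e)\to0
\]
gives $\sum b_i=n-e$. The tangent space at $L$ to the scheme of lines on $X$ through $x$ is $H^0(N(-1))$. Therefore
\[
n-d\ \le\ h^0(N(-1))\ =\ \sum b_i\ =\ n-e.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis can be given in terms of Gauss maps. Suppose that $d\ge3$, that $X$ has nondegenerate Gauss map, and that $\gamma_{\tilde\phi_d}(U)\subset\Phi$ in a chart as in Lemma \ref{lem:chart}. Then $E(P,f_{d+1})=E(P,\beta)$ for some $\beta\in I(P)$. The first entry of $\sigma_{P,\beta}(v)$ determines $v$, so $\partial_vf_{d+1}=\partial_v\beta$ for all $v$. Thus $f_{d+1}=\beta\in I(P)$.
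\end{remark}

From now on $\cS$ is the generic stratum, and we write $\cM_d$ for its image. Here $\cS$ is a dense Zariski open subset of $\cP$, consisting of complete intersections with $P_2$ nondegenerate. The fibers of $\pi$ are the orbits of the group $\Gamma$ generated by $GL(T)$ and the changes of generators
\begin{equation}\label{eq:gens}
P_k\ \mapsto\ b_kP_k+\sum_{j<k}m_{kj}P_j,\qquad b_k\in\C^*,\quad m_{kj}\in S_{k-j}.
\end{equation}
Zariski open subsets of $\cM_d$ correspond to $\Gamma$-invariant Zariski open subsets of $\cS$.

A tangent vector $\dot P\in T_P\cP$ defines the section $P_k\mapsto\dot P_k$ of the normal sheaf of the zero scheme of $P$. It lies in $\ker d\pi_P$ when this section is induced by an element of $\gl(T)$. The ideal of a nonempty complete intersection is saturated, so
\begin{equation}\label{eq:ker}
\ker d\pi_P=\{\dot P:\ \text{for some }A\in\gl(T),\ \dot P_k-A.P_k\in I(P)\text{ for all }k\}.
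\end{equation}
By Theorem \ref{thm:local}(a), if $d\phi_d|_x(v)=0$, then $P=\tilde\phi_d(x)$ satisfies
\begin{equation}\label{eq:still}
A.P_k\equiv\partial_vP_{k+1}\mod(P_2,\dots,P_k),\qquad 2\le k<d,
\end{equation}
for some $A$. Let $Z\subset\cS$ be the constructible set of those $P$ for which \eqref{eq:still} has a solution $(v,A)$ with $v\ne0$.

\begin{proposition}\label{prop:count}
Let $4\le d\le n$. Then $Z$ is not Zariski dense. If $(n,d)\ne(4,4),(5,4)$, then $\Gamma Z$ is not Zariski dense.
\end{proposition}

\begin{proof}
We first weaken \eqref{eq:still} to a $\Gamma$-invariant condition. Put
\[
J_k=(P_2,\dots,P_k,\ \partial_vP_2,\dots,\partial_vP_k).
\]
Let $Z'\supset Z$ be the constructible set of $P\in\cS$ for which there are $v\ne0$, $A$ and $c_k\in\C^*$ with
\begin{equation}\label{eq:weak}
A.P_k\equiv c_k\,\partial_vP_{k+1}\mod J_k,\qquad 2\le k<d.
\end{equation}
By the Leibniz rule, a substitution \eqref{eq:gens} preserves $J_k$. Moreover \eqref{eq:weak} gives $A.P_j\in J_k$ for $j<k$. So, modulo $J_k$, the substitution multiplies the two sides of \eqref{eq:weak} by $b_k$ and $b_{k+1}$. Hence $Z'$ is $\Gamma$-invariant.

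Now fix $P_2$ and put $m=n-1$. Let $H\subset T$ be the hyperplane $\partial_vP_2=0$. If $A(H)\subset\C v$, then $A.P_k\in(\partial_vP_2,\partial_vP_k)\subset J_k$. So \eqref{eq:weak} involves only the map $H\to T/\C v$ induced by $A$. This map and $[v]$ depend on $m^2+m$ parameters, and each $c_k$ adds one.

Fix these parameters and $P_2,\dots,P_k$. Since $\partial_v$ is onto, \eqref{eq:weak} confines $P_{k+1}$ to an affine subspace of codimension $r_k=\dim(S/J_k)_k$. The ring $S/(\partial_vP_2)$ is a polynomial ring in $m$ variables. The other generators of $J_2$, $J_3$, $J_4$ have degrees $(2)$, $(2,2,3)$, $(2,2,3,3,4)$. Therefore
\begin{gather*}
r_2\ge\tbinom{m+1}2-1,\qquad r_3\ge\tbinom{m+2}3-2m-1,\\
r_4\ge\tbinom{m+3}4-2\tbinom{m+1}2-2m-1 .
\end{gather*}
If $n\ge6$, the cases $k=2,3$ give more conditions than parameters:
\[
r_2+r_3-(m^2+m+2)\ \ge\ \tbinom{m+1}3-2m-4\ >\ 0 .
\]
If $n=d=5$, the cases $k=2,3,4$ give at least $9+11+6=26$ conditions against $23$ parameters. In both situations $Z'$ is not dense, and it contains $\Gamma Z$.

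For $d=4$ and $n=4,5$, make the same count with \eqref{eq:still} itself. The pair $(v,A)$, up to scale, has $n^2+n-1$ parameters, that is, $19$ or $29$. There are at least $\binom{n+1}2+\binom{n+2}3-n-2$ conditions, that is, $24$ or $43$. So $Z$ is not dense.
\end{proof}

Removing the closure of $Z$, or of $\Gamma Z$, gives the maximal variation theorem.

\begin{theorem}\label{thm:move}
Let $4\le d\le n$. There is a dense Zariski open set $\cS^\circ\subset\cS$ such that, for every hypersurface $X$, we have $\rank d\phi_d|_x=n$ whenever $\tilde\phi_d(x)\in\cS^\circ$. If $(n,d)\ne(4,4),(5,4)$, there is a dense Zariski open set $\cA_d\subset\cM_d$ such that the same holds whenever $\phi_d(x)\in\cA_d$.\qed
\end{theorem}

\section{Low-dimensional examples}

We show that the two corrections are necessary. For a nondegenerate quadratic form $h_2$, let $\so(h_2)$ be the space of linear vector fields that kill it. Both examples use the identity
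\begin{equation}\label{eq:three}
\C[u_1,u_2,u_3]_3=\so(h_2)h_3+\C h_3+(u_1u_3,u_2^2)_3
\end{equation}
for $h_2=u_1u_3+u_2^2$ and $h_3=u_1^3+u_3^3$. To check it, apply
\[
u_1\partial_1-u_3\partial_3,\qquad 2u_2\partial_1-u_3\partial_2,\qquad 2u_2\partial_3-u_1\partial_2
\]
to $h_3$. The results, together with $h_3$, span the four cubic monomials outside $(u_1u_3,u_2^2)$.

\subsection{Quartic threefolds}\label{sec:three}

Let $n=d=3$, with coordinates $u_i$ on $T$. Take $P=(h_2,h_3)$ as above and $\beta=su_2^2P_2\in I(P)$. As $s\to\infty$, the vector $s^{-1}\sigma_{P,\beta}(v)$ tends to $(0,u_2^2\,\partial_vh_2)$ modulo $I(P)$. We have $\gl(T).h_2=S_2$. So \eqref{eq:three} shows that, for large $s$, the subspace $E(P,\beta)$ and the right side of \eqref{eq:ker} together span $\cP$.

This spanning condition is open in the pair $(P,\beta)\in\cP\times S_4$. It therefore holds for general $P$ with $\beta=su_2^2P_2$, so the whole tangent space at a general point of $\cM_3$ belongs to $\Phi^{\cM_3}$. It also holds for a general pair. By \S\ref{sec:sharp}, $\phi_3$ is then a submersion at a general point of a general quartic threefold $X$. Such an $X$ is smooth and has $\gamma_{\phi_3}(X_\gen)\subset\Phi^{\cM_3}$, although its degree is $4$.

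\subsection{Hypersurfaces with a $\C^*$-action}\label{sec:torus}

\begin{proposition}
Let $d=4$ and $n=4$ or $5$. For every nonempty Zariski open set $\cA\subset\cM_4$, there is a hypersurface $X\subset\PP^{n+1}$ of degree at least $4$ whose general point $x$ satisfies $\phi_4(x)\in\cA$ and $\rank d\phi_4|_x<n$.
\end{proposition}

\begin{proof}
Write $z=(u,t)\in\C^{n-1}\times\C$ and $R=\C[u]$. Let $h=h_2+h_3+h_4$ with $h_k\in R_k$. Let $\xi\in\gl_{n+2}$ induce a vector field transverse to $t=0$ at the origin. Its flow sweeps the slice $\{t=0,\ w=h(u)\}$ into a graph $w=f(u,t)$ near the origin. Let $\Psi(\xi,h)=(f_2,f_3,f_4)$ be the Taylor forms at $0$. They are found recursively from the equation $\xi(w-f)=0$ on the graph, so $\Psi$ is a regular map.

We claim that $\Gamma\cdot\operatorname{im}\Psi$ is dense in $\cP$. Granting this, $\Psi^{-1}(\pi^{-1}\cA)$ is nonempty and Zariski open. Diagonalizable matrices with integer eigenvalues are Zariski dense, so this set contains a pair $(\xi,h)$ for which $\xi$ generates an algebraic $\C^*$-action. Let $X$ be the closure of the union of the orbits through the slice. It is an irreducible hypersurface containing the graph of $f$, so its general point maps into $\cA$. Since $f_4\notin(f_2,f_3)$ there, $\deg X\ge4$ by Theorem \ref{thm:local}(b). Finally, $\phi_4$ is constant on orbits, so its rank is less than $n$.

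To prove the claim, take $\xi=\partial_t+2t\partial_w-B-\lambda\cE$. Here $B$ is a linear vector field in $u$, $\lambda\in R_1$, and $\cE$ is the Euler field of $\C^{n+1}$. The equation for $f$ is $\partial_tf=2t+Bf+\lambda(\cE f-f)$, which gives
\begin{gather*}
f_2=t^2+h_2,\qquad f_3=h_3+tBh_2,\\
f_4=h_4+t(Bh_3+\lambda h_2)+\tfrac12t^2B^2h_2+\tfrac13t^3\lambda .
\end{gather*}
Reduce $f_4$ modulo $f_2$, and rename $h_4$ and $\lambda$. We find that $\Gamma\cdot\operatorname{im}\Psi$ contains every triple
\[
(Q,C,K)=\bigl(t^2+h_2,\ \ h_3+tBh_2,\ \ h_4+t(Bh_3+\lambda h_2)\bigr).
\]
Fix a nondegenerate $h_2$. It suffices to show that $(\gamma,h_3,h_4,B,\lambda)\mapsto\gamma\cdot(Q,C,K)$, with $\gamma\in\Gamma$, has surjective differential at some point with $\gamma=1$ and $\lambda=0$.

The group $\Gamma$ moves $Q$ arbitrarily and adds multiples of $Q$ to $C$ and $K$. So we may fix $Q$ and work modulo $Q$, where
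\[
(\dot C,\dot K)\in(R_3\oplus tR_2)\oplus(R_4\oplus tR_3).
\]
Varying $h_3$, $B$ and $h_4$ gives arbitrary values in the first three summands. The cokernel of the differential is thus a quotient of $tR_3\cong R_3$. The following elements vanish in it:
\begin{itemize}
\item $\so(h_2)h_3$ and $R_1h_2$, by varying $B$ and $\lambda$;
\item $R_1Bh_2$, $h_3$ and $Bh_3$, by taking $\dot K\in R_1C$, $\dot K=tC$ and $\dot K=K$;
\item $2\partial_ih_4+\rho_i$, with $\rho_i$ independent of $h_4$, by applying the field $2t\partial_i-(\partial_ih_2)\partial_t\in\so(Q)$.
\end{itemize}
We may replace $h_4$ by a large multiple. So it is enough to find data with
\begin{equation}\label{eq:span}
R_3=\so(h_2)h_3+\C h_3+\C Bh_3+(h_2,Bh_2)_3+\sum_i\C\,\partial_ih_4 .
\end{equation}
Take $B=u_1\partial_1$. For $n=4$, \eqref{eq:span} follows from \eqref{eq:three}. For $n=5$, read indices modulo $4$ and take
\[
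h_2=u_1u_3+u_2u_4,\qquad h_3=\sum u_i^3,\qquad h_4=\sum u_i^3u_{i+1}.
\]
Modulo $(h_2,Bh_2)=(u_1u_3,u_2u_4)$, the space $R_3$ is spanned by the monomials $u_i^3$ and $u_i^2u_{i\pm1}$. The cubes come from $h_3$, $Bh_3$ and the fields $u_i\partial_i-u_{i+2}\partial_{i+2}\in\so(h_2)$. Next, $\partial_ih_4=3u_i^2u_{i+1}+u_{i-1}^3$ gives $u_i^2u_{i+1}$. Finally, the field $u_{i+1}\partial_i-u_{i+2}\partial_{i+3}\in\so(h_2)$ sends $h_3$ to $3(u_i^2u_{i+1}-u_{i+3}^2u_{i+2})$, which gives the remaining monomials.
\end{proof}

\end{document}
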